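\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\npos}{pos}
\DeclareMathOperator{\nneg}{neg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof for singular value outliers]
{A short proof of the outlier theorem \\ for rectangular Gaussian matrices \\
with additive fixed rank deformation}
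\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_n=n^{-1/2}X_nD_n^{1/2}+P_n$, where $X_n$ is an $N\times n$ standard
Gaussian matrix, $D_n$ is diagonal and nonnegative, and $P_n$ is deterministic
with fixed rank. A theorem of Chapon, Couillet, Hachem and Mestre locates the
eigenvalues of $\Sigma_n\Sigma_n^*$ in every gap of the limiting spectrum. It
is given here a short proof, which needs no estimate of the resolvent along
deterministic directions. After a rotation, $\Sigma_n$ is close in norm to a
centered Gaussian matrix with independent rows, for which the equation of the
outliers is asymptotically diagonal. The fluctuations of the largest outliers
are also recovered, from explicit approximate eigenvectors and the central
limit theorem for independent summands.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the literature}

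Let $X_n$ be an $N\times n$ matrix of independent standard complex Gaussian
variables, let $D_n$ be a deterministic nonnegative diagonal matrix, and let
$P_n$ be a deterministic $N\times n$ matrix of rank $r$. Put
\[
Y_n=n^{-1/2}X_nD_n^{1/2},\qquad \Sigma_n=Y_n+P_n .
\]
When $N/n\to c>0$ and the spectrum of $D_n$ converges, the spectral measure of
$Y_nY_n^*$ has a limit $\mu$ \cite{MP,SB}, and no eigenvalue stays away from
$\supp\mu$ \cite{BS98}. Adding $P_n$ does not change $\mu$, but it can send a
few eigenvalues into the gaps of the support. The main theorem of Chapon,
Couillet, Hachem and Mestre \cite{CCHM} counts and locates these outliers in
every gap. Their paper also shows that the outliers can be placed at will after
the first bulk, and finds the fluctuations of the largest ones. We give a
simpler proof of the main theorem and of these two complements.

Outliers were first understood for sample covariance matrices with a spiked
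population \cite{BBP,BaikS,Paul,BY08,BY12}. For additive deformations, the
usual method is that of Benaych-Georges and Nadakuditi \cite{BN11,BN12}, which
expresses the outliers through bilinear forms of the resolvents of $Y_nY_n^*$
and $Y_n^*Y_n$. For general $D_n$, the law of $Y_n$ is not invariant on the
right, and estimating these forms is the bulk of the work. In \cite{CCHM} this
is done by Gaussian integration by parts, the Poincar\'e--Nash inequality and a
regularization near the real axis. Later works allow non-Gaussian entries,
which we do not, and also go through such forms. Liu, Liu, Pan, Zhang and Zhang
\cite{LLPZZ} combine deterministic equivalents of the resolvents with an exact
separation theorem. Lin, Pan, Zhao and Zhou \cite{LPZZ} obtain fluctuations
from limit theorems for the forms. Shmalo \cite{Shm} treats growing ranks
starting from a local law on the signal subspace.

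Our proof avoids these estimates. It rests on a coupling under which the
singular values of $\Sigma_n$ are uniformly close to those of a centered
Gaussian matrix whose rows are independent with covariance $C_n/N$, where
\begin{equation}\label{eq:C}
C_n=\E\,\Sigma_n^*\Sigma_n=\frac Nn\,D_n+P_n^*P_n .
\end{equation}
The whole interaction between $P_n$ and $D_n$ is then carried by the
eigenvalues of the deterministic matrix $C_n$. The only random matrix results
we quote are classical facts about the undeformed matrix, Theorem
\ref{th:known} and Proposition \ref{prop:SC}. We use no theorem on spiked
models, no exact separation theorem and no local law.

Several ingredients have earlier sources. For white noise, the idea of
deducing the additive model from the spiked population model is due to Shabalin
and Nobel \cite{SN}, and our coupling extends their reduction to correlated
noise. For correlated noise, it was observed in \cite{LLPZZ}, by comparing the
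limits, that the largest outliers are those of the population \eqref{eq:C}. The
coupling explains this coincidence and extends it to all gaps. Splitting off
the spiked coordinates is standard \cite{Paul,BY08,BY12,BN11}, and counting
outliers by inertia appears in \cite{Huang,Shm}. The fluctuations of the two
models differ \cite{LPZZ}, so they need a separate argument. Ours replaces the
determinant expansion of \cite{BGM,CCHM} by the Rayleigh--Ritz principle.

Section \ref{sec:results} states the results and Section \ref{sec:prelim}
collects the tools. The main theorem is proved in Section \ref{sec:first}. The
fluctuations are treated in Section \ref{sec:second} and in the appendix,
neither of which is needed for the main theorem.

\section{Problem description and main results}\label{sec:results}

The hypotheses are those of \cite{CCHM}.

\begin{assumption}\label{as:c}
$c_n=N/n\to c\in(0,\infty)$.
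\end{assumption}

\begin{assumption}\label{as:X}
The real and imaginary parts of the entries of $X_n$ are independent
$\mathcal N(0,1/2)$ variables.
\end{assumption}

\begin{assumption}\label{as:D}
$D_n=\diag(d_1^n,\dots,d_n^n)\ge0$, the measures
$\nu_n=n^{-1}\sum_j\delta_{d_j^n}$ converge weakly to a compactly supported
probability measure $\nu$, and $\max_j\dist(d_j^n,\supp\nu)\to0$.
\end{assumption}

The undeformed matrix is described by the following known theorem. Its first
two items are also the starting point of \cite{CCHM}.

\begin{theorem}[\cite{MP,SB,BS98,BaiYin}, see also \cite{BSbook}]
\label{th:known}
Under Assumptions \ref{as:c}--\ref{as:D}, the following hold almost surely.
\begin{enumerate}
\item The spectral measure of $Y_nY_n^*$ converges weakly to a probability
measure $\mu$ with compact support in $[0,\infty)$. For $\Im z>0$, the
transform $m(z)=\int(\lambda-z)^{-1}\mu(d\lambda)$ is the only solution with
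positive imaginary part of
\begin{equation}\label{eq:MP}
z=-\frac1m+\int\frac{t}{1+cmt}\,\nu(dt).
\end{equation}
\item A given compact interval of $(0,\infty)\setminus\supp\mu$ contains no
eigenvalue of $Y_nY_n^*$ for large $n$.
\item The largest and the smallest of the $\min(N,n)$ singular values of
$n^{-1/2}X_n$ tend to $1+\sqrt c$ and $|1-\sqrt c|$.
\end{enumerate}
\end{theorem}

We write $\mu_n$ and $m_n$ for the measure and the transform defined by
\eqref{eq:MP} with $(c_n,\nu_n)$ in place of $(c,\nu)$. In \cite{BS98}, the
interval in item (2) is also required to stay away from $\supp\mu_n$. Under
Assumption \ref{as:D} this is automatic, by Proposition \ref{prop:SC} below.

\begin{assumption}\label{as:P}
$P_n$ is deterministic of rank $r$, and $\sup_n\|P_n\|<\infty$.
\end{assumption}

Write $P_n=U_nR_n^*$ with $U_n$ an $N\times r$ isometry, and define the
$r\times r$ matrix-valued nonnegative measure
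\[
\Lambda_n=R_n^*\diag(\delta_{d_1^n},\dots,\delta_{d_n^n})R_n .
\]
The sequence $(\Lambda_n)$ is weakly relatively compact, and its accumulation
points are carried by $\supp\nu$. The next assumption does not depend on the
chosen factorizations.

\begin{assumption}\label{as:L}
Any two accumulation points of $(\Lambda_n)$ are conjugate by a constant
unitary matrix.
\end{assumption}

For an accumulation point $\Lambda_*$ and $\Im z>0$, set
\[
H_*(z)=\int\frac{m(z)}{1+cm(z)t}\,\Lambda_*(dt),\qquad
\cD(z)=\det(I_r+H_*(z)).
\]
Let $\hat\lambda_1^n\ge\dots\ge\hat\lambda_N^n$ be the eigenvalues of
$\Sigma_n\Sigma_n^*$, and let $A=\inf(\supp\mu\setminus\{0\})$. The main
theorem is the following.

\begin{theorem}[{\cite[Th.~2.2]{CCHM}}]\label{th:main}
Let Assumptions \ref{as:c}--\ref{as:P} hold.
\begin{enumerate}
\item Let Assumption \ref{as:L} hold too, and let $(a,b)$ be a connected
component of $\R\setminus\supp\mu$. Then $H_*$ extends analytically to $(a,b)$,
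where it is Hermitian and nondecreasing. The function $\cD$ has $k\le r$ zeros
$\rho_1,\dots,\rho_k$ in $(a,b)$, counted with multiplicity. If
$\cI\subset(a,b)$ is a compact interval whose endpoints are not among these
zeros, then almost surely, for all large $n$,
\[
\#\{i:\hat\lambda_i^n\in\cI\}=\#\{i:\rho_i\in\cI\}.
\]
\item Suppose that $\nu(\{0\})=0$ or $\mu(\{0\})=0$. If $0<A'<A$, then almost
surely, for all large $n$, no $\hat\lambda_i^n$ lies in $(0,A']$.
\end{enumerate}
\end{theorem}

The condition $\nu(\{0\})=0$ is a standing convention of
\cite[Section 3.5]{CCHM}. Item (1) does not need it. Item (2) is false when
both measures charge $0$, as Remark \ref{rem:atom} shows.

\begin{theorem}[{\cite[Th.~2.3]{CCHM}}]\label{th:anywhere}
Let Assumptions \ref{as:c}--\ref{as:D} hold, and let $\rho_1\le\dots\le\rho_r$
lie in a component $(a,b)$ of $\R\setminus\supp\mu$ with $a>A$. There is a
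sequence $(P_n)$ satisfying Assumptions \ref{as:P} and \ref{as:L} for which the
conclusion of Theorem \ref{th:main}(1) holds with these $\rho_i$.
\end{theorem}

The second order result requires rates of convergence. Let
$\Omega=\diag(\omega_1^2I_{j_1},\omega_2^2I_{j_2},\dots)$ be a positive
definite $r\times r$ matrix with $\omega_1^2>\omega_2^2>\cdots$.

\begin{assumption}\label{as:rate}
$c_n-c=O(n^{-1/2})$. The factorizations can be chosen so that
$\Lambda_n\to\Omega\,\nu$ and, for every real $x\notin\supp\nu$,
\[
\int\frac{(\nu_n-\nu)(dt)}{t-x}=O(n^{-1/2}),\qquad
\int\frac{(\Lambda_n-\Omega\,\nu)(dt)}{t-x}=O(n^{-1/2}).
\]
\end{assumption}

When $\Lambda_*=\Omega\,\nu$, equation \eqref{eq:MP} gives $H_*=-g\,\Omega$ with
\[
g(x)=m(x)\bigl(cxm(x)-1+c\bigr).
\]
The outliers are then the solutions of $\omega_i^2g(x)=1$. Let
$B_\mu=\max\supp\mu$. On $(B_\mu,\infty)$ the function $g$ decreases to $0$,
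see \eqref{eq:g}, so these equations have a solution there exactly for the
first $p$ values of $i$. Suppose that $p\ge1$, and call the solutions
$\rho_1>\dots>\rho_p$. Let $H_{i,n}$ be the $i$th diagonal block, of size
$j_i$, of
\[
H_n(z)=\int\frac{m_n(z)}{1+c_nm_n(z)t}\,\Lambda_n(dt).
\]
With $m=m(\rho_i)$, put
\begin{align*}
\Delta_i&=1-c\int\Bigl(\frac{mt}{1+cmt}\Bigr)^2\nu(dt),\\
\alpha_i^2&=\frac{m^2}{\Delta_i}\left[
\int\frac{t^2+2\omega_i^2t}{(1+cmt)^2}\,\nu(dt)
+c\Bigl(\int\frac{\omega_i^2mt}{(1+cmt)^2}\,\nu(dt)\Bigr)^2\right].
\end{align*}
A GUE matrix is a centered Gaussian Hermitian matrix $G$ such that $\tr MG$ has
variance $\tr M^2$ for every Hermitian $M$.

\begin{theorem}[{\cite[Prop.~2.2 and Th.~2.4]{CCHM}}]\label{th:clt}
Let Assumptions \ref{as:c}--\ref{as:rate} hold. For $i\le p$, we have
$\Delta_i>0$ and $H_{i,n}(\rho_i)+I_{j_i}=O(n^{-1/2})$. Let
\[
M_i^n=\sqrt n\,\bigl(\hat\lambda^n_{j_1+\dots+j_{i-1}+l}-\rho_i\bigr)_{l=1}^{j_i},
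\]
and let $\Xi_i^n$ list, in decreasing order, the eigenvalues of
\[
\frac1{\omega_i^2g'(\rho_i)}
\Bigl(\alpha_iG_i+\sqrt n\,\bigl(H_{i,n}(\rho_i)+I_{j_i}\bigr)\Bigr),
\]
where the $G_i$ are independent GUE matrices of sizes $j_i$. Then
$\E f(M_1^n,\dots,M_p^n)-\E f(\Xi_1^n,\dots,\Xi_p^n)\to0$ for every bounded
continuous $f$.
\end{theorem}

\subsection*{Notations and conventions}

The index $n$ is often omitted, and $K$ is a constant independent of $n$. The
letters $\Gamma,\Gamma_0,\Gamma_1,\Gamma_2$ denote \emph{normalized Gaussian
matrices}: they have $N$ rows and independent circular complex Gaussian entries
of variance $1/N$.

Events hold \emph{eventually} if the probabilities of their complements are
summable. In Section \ref{sec:first}, a random quantity is $o(1)$ if, for each
$\varepsilon>0$, its norm is eventually at most $\varepsilon$. Such statements
involve only the law at each $n$, and they imply their almost sure versions by
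the Borel--Cantelli lemma.

Theorem \ref{th:known} holds in this stronger sense, along any sequence of
dimensions whose ratio tends to $c$. Indeed, the vector of singular values of
$Y_n$ is a $Kn^{-1/2}$-Lipschitz function of $X_n$. Gaussian concentration
\cite{Led} therefore upgrades convergence in probability to exponential bounds
for the extreme singular values, for the averages of Lipschitz functions of the
singular values, and for their distance to a given interval.

\section{Preliminaries and useful results}\label{sec:prelim}

\subsection{Principle of the proof}

Set $s(z)=-1/m(z)$. Then
\begin{equation}\label{eq:H}
H_*(z)=\int\frac{\Lambda_*(dt)}{ct-s(z)} ,
\end{equation}
and $\cD(x)=0$ is the limiting form of the statement that $s(x)$ is an
eigenvalue of $C_n=c_nD_n+R_nR_n^*$. So we have to show that each isolated
eigenvalue $\theta$ of $C_n$ produces an outlier where $s(x)=\theta$, and that
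there are no other outliers. The coupling replaces $\Sigma\Sigma^*$ by
$\Gamma C\Gamma^*$. In an eigenbasis of $C$, the eigenvalue $\theta$
contributes a term $\theta\gamma\gamma^*$, with $\gamma$ a Gaussian vector
independent of the rest. The corresponding equation is $1+\theta m(x)=0$.

\subsection{The support of $\mu$}

Let $\cS=c\supp\nu$, and for $\zeta\notin\cS$ let
\[
\chi(\zeta)=\zeta+\int\frac{\zeta t}{\zeta-ct}\,\nu(dt),\qquad\text{so that}\quad
\chi'(\zeta)=1-c\int\frac{t^2}{(\zeta-ct)^2}\,\nu(dt).
\]
Equation \eqref{eq:MP} reads $\chi(s(z))=z$.

\begin{proposition}[{\cite[Th.~4.1 and 4.2]{SC}}]\label{prop:SC}
If $x\in\R\setminus\supp\mu$, then $m(x)\ne0$, $s(x)\notin\cS$,
$\chi(s(x))=x$ and $\chi'(s(x))>0$. Conversely, if
$\zeta\in\R\setminus(\cS\cup\{0\})$ and $\chi'(\zeta)>0$, then
$\chi(\zeta)\notin\supp\mu$ and $s(\chi(\zeta))=\zeta$.
\end{proposition}

In particular, on each component of $\R\setminus\supp\mu$ the function $s$ is
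analytic, has constant sign, and satisfies $s'=1/\chi'(s)>0$.

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:gauss}
If $\Gamma$ has $k$ columns and $M$ is a deterministic Hermitian matrix, then
\[
\E\bigl\|\Gamma^*M\Gamma-(N^{-1}\tr M)I_k\bigr\|^4\le Kk^4\|M\|^4N^{-2}.
\]
\end{lemma}

\begin{proof}
By unitary invariance we may take $M$ diagonal. Each entry of the matrix on
the left is then an average of $N$ independent centered variables with fourth
moments at most $K\|M\|^4$. Its own fourth moment is at most
$K\|M\|^4N^{-2}$. Now bound the spectral norm by the Frobenius norm.
\end{proof}

Let $\npos$ and $\nneg$ count the positive and the negative eigenvalues of a
Hermitian matrix.

\begin{lemma}\label{lem:count}
Let $M$ be Hermitian with no eigenvalue in $[x_1,x_2]$, let $V$ have $k$
columns, and put $\Phi(x)=I_k+V^*(M-x)^{-1}V$. The number of eigenvalues of
$M+VV^*$ in $(x_1,x_2]$ is $\nneg\Phi(x_1)-\nneg\Phi(x_2)$. In particular it is
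at most $k$.
\end{lemma}

\begin{proof}
By taking Schur complements,
$\left[\begin{smallmatrix}M-x&V\\V^*&-I\end{smallmatrix}\right]$ is congruent
both to $(M+VV^*-x)\oplus(-I)$ and to $(M-x)\oplus(-\Phi(x))$. Hence
$\npos(M+VV^*-x)=\npos(M-x)+\nneg\Phi(x)$. Subtract the identities at $x_1$ and
$x_2$.
\end{proof}

\section{Proofs of the first order results}\label{sec:first}

We begin with the coupling.

\begin{lemma}\label{lem:coupling}
Under Assumptions \ref{as:c}--\ref{as:P}, $\Sigma$ can be coupled with a matrix
$\Sigma'$ distributed as $\Gamma C^{1/2}$ so that the ordered eigenvalues of
$\Sigma\Sigma^*$ and $\Sigma'\Sigma'^*$ differ by $o(1)$, uniformly in their
index.
\end{lemma}

\begin{proof}
Take $\Gamma_0$ with $r$ columns, independent of $X$, and let
$T=(\Gamma_0^*\Gamma_0)^{1/2}$. Since $\Gamma_0T^{-1}$ is an isometry, there is
a unitary matrix $O$, depending only on $\Gamma_0$, with $OU=\Gamma_0T^{-1}$.
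Given $\Gamma_0$, the matrix $OX$ has the law of $X$. So $\Gamma=N^{-1/2}OX$ is
a normalized Gaussian matrix independent of $\Gamma_0$, and
\begin{equation}\label{eq:rot}
O\Sigma=\Gamma(c_nD)^{1/2}+\Gamma_0T^{-1}R^* .
\end{equation}
Define $\Sigma'$ by erasing $T^{-1}$:
\[
\Sigma'=\Gamma(c_nD)^{1/2}+\Gamma_0R^* .
\]
Its rows are independent centered circular Gaussian vectors with covariance
$(c_nD+RR^*)/N=C/N$, so it has the required law. Moreover
$\|O\Sigma-\Sigma'\|\le\|I-T\|\,\|R\|=o(1)$, by Lemma \ref{lem:gauss} with
$M=I$. Weyl's inequality concludes the proof, because $\|\Sigma\|$ is
eventually bounded.
\end{proof}

The next lemma is deterministic. For $\zeta\in\C\setminus\cS$, let
$\varphi(\zeta)=\det\bigl(I_r+\int(ct-\zeta)^{-1}\Lambda_*(dt)\bigr)$.

\begin{lemma}\label{lem:pop}
Let Assumptions \ref{as:c} and \ref{as:D}--\ref{as:L} hold, and let
$J\subset\R\setminus\cS$ be a compact interval. For large $n$, the matrix $C_n$
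has at most $r$ eigenvalues in $J$. If $\varphi$ does not vanish at the
endpoints of $J$, their number is, for large $n$, the number of zeros of
$\varphi$ in $J$, counted with multiplicity.
\end{lemma}

\begin{proof}
For large $n$, the matrix $c_nD$ has no eigenvalue near $J$, so the first claim
follows from Lemma \ref{lem:count}. Next,
\[
\frac{\det(C-\zeta)}{\det(c_nD-\zeta)}
=\det\bigl(I_r+R^*(c_nD-\zeta)^{-1}R\bigr)
=\det\Bigl(I_r+\int\frac{\Lambda_n(dt)}{c_nt-\zeta}\Bigr).
\]
All accumulation points of $(\Lambda_n)$ give the same $\varphi$, so these
functions converge to $\varphi$ locally uniformly on the connected set
$\C\setminus\cS$. They have only real zeros, and $\varphi(\infty)=1$. Hurwitz's
theorem gives the second claim.
\end{proof}

\subsection*{Proof of Theorem \ref{th:main}(1)}

By Proposition \ref{prop:SC}, formula \eqref{eq:H} extends $H_*$ analytically to
$(a,b)$. The extension is Hermitian, and
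$H_*'=s'\int(ct-s)^{-2}\Lambda_*(dt)\ge0$. Since $\cD=\varphi\circ s$ and
$s'>0$, the map $s$ matches the zeros of $\cD$ in $(a,b)$ with those of
$\varphi$ in $s((a,b))$, with the same multiplicities. By Lemma \ref{lem:pop}
there are at most $r$ of them.

We now count the eigenvalues when $a\ge0$. The only other case is $a=-\infty$,
and it is treated below together with item (2).

For fixed $\varepsilon>0$, the number of eigenvalues of $C_n$ at distance more
than $\varepsilon$ from $\cS$ is bounded in $n$, since finitely many intervals
$J$ as in Lemma \ref{lem:pop} cover them. We can thus choose
$\varepsilon_n\to0$ so slowly that at most $\log n$ eigenvalues are at distance
more than $\varepsilon_n$ from $\cS$. Put these in a diagonal matrix
$\Theta=\diag(\theta_l)$, and the $n'$ others in a diagonal matrix $\Theta'$.
By unitary invariance, $\Sigma'\Sigma'^*$ has the law of
\[
W+\Gamma_1\Theta\Gamma_1^*,\qquad W=\Gamma_2\Theta'\Gamma_2^*,
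\]
with $\Gamma_1$ and $\Gamma_2$ independent.

The matrix $W$ is an undeformed model with $n'$ columns and diagonal matrix
$(n'/N)\Theta'$. This diagonal matrix satisfies Assumption \ref{as:D} with the
same $\nu$, because $C-c_nD$ has rank $r$, $n-n'\le\log n$ and
$\varepsilon_n\to0$. Hence Theorem \ref{th:known} applies to $W$, with the same
$\mu$.

Let $x_1<x_2$ be points of $(a,b)$ where $\cD\ne0$. Eventually $W$ has no
eigenvalue in a fixed neighborhood of $[x_1,x_2]$, and
$N^{-1}\tr(W-x_i)^{-1}=m(x_i)+o(1)$. Lemma \ref{lem:gauss}, applied
conditionally on $W$, and Markov's inequality give
\[
\Phi(x_i):=I+\Theta^{1/2}\Gamma_1^*(W-x_i)^{-1}\Gamma_1\Theta^{1/2}
=I-\frac{\Theta}{s(x_i)}+o(1).
\]
By Lemma \ref{lem:pop}, the $\theta_l$ stay at a positive distance from
$s(x_i)$. So eventually $\nneg\Phi(x_i)=\#\{l:\theta_l/s(x_i)>1\}$. By Lemma
\ref{lem:count}, the number of eigenvalues of $W+\Gamma_1\Theta\Gamma_1^*$ in
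$(x_1,x_2]$ is eventually
\[
\#\{l:s(x_1)<\theta_l\le s(x_2)\}
\]
(if $s<0$ on $(a,b)$, both numbers are zero). For large $n$, every eigenvalue
of $C$ in $[s(x_1),s(x_2)]$ is one of the $\theta_l$. By Lemma \ref{lem:pop},
this count is therefore $\#\{i:x_1<\rho_i\le x_2\}$.

Apply this to two intervals, one slightly smaller and one slightly larger than
$\cI$, which contain the same $\rho_i$ as $\cI$. Lemma \ref{lem:coupling} then
gives the count for $\Sigma\Sigma^*$. \qed

\subsection*{Proof of Theorem \ref{th:main}(2) and of the case $a=-\infty$}

Let $q=\min(N,n)$, and let $\lambda_q$ denote the $q$th largest eigenvalue.
Since $C\ge c_nD$, we have
\[
\lambda_q(\Gamma C\Gamma^*)\ge\lambda_q(\Gamma c_nD\Gamma^*),
\]
and the right side has the law of $\lambda_q(YY^*)$. Also $\hat\lambda_i^n=0$
for $i>q$. By Lemma \ref{lem:coupling}, it suffices to show that, for each
$A'<A$, eventually $\lambda_q(YY^*)>A'$. By Theorem \ref{th:known}(2), it even
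suffices to show that $\lambda_q(YY^*)$ eventually exceeds some positive
constant. Recall that $A>0$.

Suppose that $\mu(\{0\})=0$. Then $0\notin\supp\mu$ and $s(0)<0$. The equation
$\chi(s(0))=0$ reads
\[
c=\int\frac{ct}{ct+|s(0)|}\,\nu(dt)<\nu((0,\infty)).
\]
Thus $c<1$, and there are $\eta>0$ and $c'>c$ such that at least $c'n$ of the
$d_j$ exceed $\eta$ for large $n$. If $X'$ consists of $\lceil c'n\rceil$ of
the corresponding columns of $X$, then $YY^*\ge\eta n^{-1}X'X'^*$, and Theorem
\ref{th:known}(3) gives the bound.

Suppose that $\mu(\{0\})>0$, so that $\nu(\{0\})=0$. As $x\downarrow0$, we have
$s(x)\downarrow0$ and $x/s(x)\to\mu(\{0\})$. The interval $s((0,A))$ has left
endpoint $0$ and avoids $\cS$, so $0\notin\supp\nu$. The $d_j$ are then bounded
below by a positive constant for large $n$. Letting $x\downarrow0$ in
\[
\frac{x}{s(x)}=1+\int\frac{t}{s(x)-ct}\,\nu(dt)
\]
gives $\mu(\{0\})=1-1/c$, so $c>1$. Theorem \ref{th:known}(3) again gives the
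bound, and item (2) is proved.

Finally, let $a=-\infty$ in item (1). On $(a,b)$ we have $m>0$, so $H_*\ge0$
and $\cD$ has no zero. If $b=0$, there is no eigenvalue in $(a,b)$. If $b>0$,
then $b=A$ and $\mu(\{0\})=0$. We have just seen that $c<1$ in this case, so
$q=N$ for large $n$, and all the $\hat\lambda_i^n$ eventually exceed any given
$A'<A$. \qed

\begin{remark}\label{rem:atom}
Suppose that $A>0$ and that both $\mu$ and $\nu$ charge $0$, as happens for
$c=1$ and $\nu=(\delta_0+\delta_1)/2$. Pick a positive $\theta\in s((0,A))$ and
an index $j=j(n)$ with $d_j^n\to0$. Let $P_n$ have a single nonzero entry,
equal to $\sqrt\theta$, in column $j$. Then $\cD(x)=1-\theta/s(x)$, and item
(1) yields an outlier in $(0,A)$. So the hypothesis of item (2) is necessary.
\end{remark}

\subsection*{Proof of Theorem \ref{th:anywhere}}

We first check that $s(\rho_1)>\min\cS$. Otherwise $s(\rho_1)<\min\cS$. Since
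$\chi'$ is nonincreasing to the left of $\cS$, it is then positive on
$(-\infty,s(\rho_1)]$. The function $\chi$ maps this half-line onto
$(-\infty,\rho_1]$, and $\chi(0)=0$ if the half-line contains $0$. By
Proposition \ref{prop:SC}, $\supp\mu$ does not meet $(0,\rho_1]$, which
contradicts $\rho_1>A$.

Let $t_0=\min\supp\nu$, and choose $r$ distinct indices $j(1),\dots,j(r)$,
depending on $n$, with $d^n_{j(l)}\to t_0$. Let $P_n$ have the entry
$(s(\rho_l)-ct_0)^{1/2}$ in position $(l,j(l))$ for $l\le r$, and zeros
elsewhere. Then $\Lambda_n\to\diag(s(\rho_l)-ct_0)\,\delta_{t_0}$, so
\[
\cD(x)=\prod_{l=1}^r\frac{s(x)-s(\rho_l)}{s(x)-ct_0}.
\]
Theorem \ref{th:main}(1) concludes the proof. \qed

\section{Proof of the second order result}\label{sec:second}

From \eqref{eq:H} and Proposition \ref{prop:SC} we get
$\Delta_i=\chi'(s(\rho_i))=1/s'(\rho_i)>0$ and
\begin{equation}\label{eq:g}
g(x)=\int\frac{\nu(dt)}{s(x)-ct},\qquad
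g'(x)=-s'(x)\int\frac{\nu(dt)}{(s(x)-ct)^2}<0 .
\end{equation}
We need one estimate on the undeformed matrix. It concerns only a trace, and is
proved in the appendix.

\begin{lemma}\label{lem:trace}
Let $\rho>B_\mu$. Under the assumptions of Theorem \ref{th:clt},
$\rho\notin\supp\mu_n$ for large $n$, $m_n(\rho)\to m(\rho)$, and
\[
H_n(\rho)=-g(\rho)\Omega+O(n^{-1/2}),\qquad
N^{-1}\tr(YY^*-\rho)^{-1}=m_n(\rho)+\OP(n^{-1}).
\]
\end{lemma}

This gives the bound on $H_{i,n}(\rho_i)+I_{j_i}$ in Theorem \ref{th:clt}. By
\eqref{eq:rot}, we may assume from now on that
$\Sigma=\Gamma(c_nD)^{1/2}+\Gamma_0T^{-1}R^*$. We shall build approximate
eigenvectors of $\Sigma\Sigma^*$ from approximate eigenvectors of $C$.

\subsection*{Approximate eigenvectors of $C$}

Write $m_i=m_n(\rho_i)$, $s_i=-1/m_i$ and $\ell=j_1+\dots+j_p$. Let $E_i$ and
$E_i'$ be the $i$th blocks of $j_i$ columns of $I_r$ and of $I_\ell$. Define
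\[
w_i=(s_i-c_nD)^{-1}RE_i,\qquad
\varepsilon_i=(I_r+H_n(\rho_i))E_i=O(n^{-1/2}).
\]
Since $H_n(\rho_i)=R^*(c_nD-s_i)^{-1}R$, we have
\begin{equation}\label{eq:w}
R^*w_i=E_i-\varepsilon_i,\qquad (I+m_iC)w_i=-m_iR\varepsilon_i .
\end{equation}
Let $h=(c_nD)^{1/2}[w_1,\dots,w_p]$. As $\Lambda_n\to\Omega\,\nu$,
\[
h^*h\to\diag(\tau_1I_{j_1},\dots,\tau_pI_{j_p}),\qquad
\tau_i=\omega_i^2\int\frac{ct}{(s(\rho_i)-ct)^2}\,\nu(dt).
\]

\subsection*{Splitting the matrix}

Write $h=V(h^*h)^{1/2}$ with $V$ an $n\times\ell$ isometry. Put
$\Gamma_1=\Gamma V$ and
\[
Y_0=\Gamma(I-VV^*)(c_nD)^{1/2},\qquad
\Psi=[\Gamma_0T^{-1},\ \Gamma_1],\qquad F=[R,\ (c_nD)^{1/2}V].
\]
The matrices $\Gamma_0$, $\Gamma_1$ and $Y_0$ are independent, $F$ is
deterministic and bounded, and
\begin{equation}\label{eq:split}
\Sigma=Y_0+\Psi F^*,\qquad Y_0w_i=0,\qquad FF^*w_i=Cw_i .
\end{equation}
Moreover
\[
u_i:=F^*w_i\longrightarrow\begin{bmatrix}E_i\\ \sqrt{\tau_i}\,E_i'\end{bmatrix}.
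\]

The matrices $(I-VV^*)D(I-VV^*)$ and $D-D^{1/2}VV^*D^{1/2}$ have the same
eigenvalues. Hence $Y_0Y_0^*$ is distributed as $YY^*$ minus a nonnegative
matrix of rank at most $\ell$. Fix $\bar x\in(B_\mu,\rho_p)$. By Theorem
\ref{th:known}, the event $\|Y_0\|^2\le\bar x$ has probability tending to one,
and we work on it. Let $Q_i=(Y_0Y_0^*-\rho_i)^{-1}$. Interlacing, Lemma
\ref{lem:trace} and Theorem \ref{th:known} give
\begin{equation}\label{eq:traces}
\hat m_i:=N^{-1}\tr Q_i=m_i+\OP(n^{-1}),\qquad
N^{-1}\tr Q_i^2=m'(\rho_i)+\oP(1).
\end{equation}
Now condition on $Y_0$. Lemma \ref{lem:gauss} gives $T=I+\OP(n^{-1/2})$ and
the first two of the estimates
\begin{equation}\label{eq:iso}
\begin{gathered}
Z_i:=\Psi^*Q_i\Psi-m_iI=\OP(n^{-1/2}),\qquad
\Psi^*Q_i^2\Psi=m'(\rho_i)I+\oP(1),\\
F^*Y_0^*Q_i\Psi=\OP(n^{-1/2}).
\end{gathered}
\end{equation}
The third holds because $F^*Y_0^*Q_i[\Gamma_0,\Gamma_1]$ has a fixed number of
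entries, each conditionally centered with variance at most $K/N$.

\subsection*{Approximate eigenvectors of $\Sigma\Sigma^*$}

Let $v_i=Q_i\Psi u_i$ and $e_i=F\Psi^*v_i+w_i$. By \eqref{eq:w} and
\eqref{eq:split},
\begin{equation}\label{eq:e}
e_i=FZ_iu_i+(I+m_iC)w_i=FZ_iu_i-m_iR\varepsilon_i .
\end{equation}
Since $R$ is a block of $F$, the matrix $e_i$ is $F$ times a matrix of order
$\OP(n^{-1/2})$. By \eqref{eq:iso}, $F^*Y_0^*v_i=\OP(n^{-1/2})$, and therefore
$e_i^*Y_0^*v_i=\OP(n^{-1})$.

We have $\Sigma^*v_i=Y_0^*v_i+e_i-w_i$ and
$\Sigma w_i=\Psi u_i=(Y_0Y_0^*-\rho_i)v_i$. Hence
\begin{equation}\label{eq:res}
(\Sigma\Sigma^*-\rho_i)v_i=\Psi F^*Y_0^*v_i+\Sigma e_i=\OP(n^{-1/2}).
\end{equation}
Multiply by $v_i^*$, and use $Y_0w_i=0$, then \eqref{eq:e} and \eqref{eq:w}:
\begin{align}
v_i^*(\Sigma\Sigma^*-\rho_i)v_i
&=(e_i-w_i)^*Y_0^*v_i+(Y_0^*v_i+e_i-w_i)^*e_i\notag\\
&=-w_i^*e_i+\OP(n^{-1})\notag\\
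&=m_i\bigl(s_i\,u_i^*Z_iu_i+H_{i,n}(\rho_i)+I_{j_i}\bigr)+\OP(n^{-1}).
\label{eq:ray}
\end{align}
Since $\omega_i^2g(\rho_i)=1$, we have
$1+\tau_i=\omega_i^2s(\rho_i)\int(s(\rho_i)-ct)^{-2}\nu(dt)$. Together with
\eqref{eq:iso}, \eqref{eq:g} and $m'=s'/s^2$, this gives
\begin{equation}\label{eq:gram}
v_i^*v_i=m'(\rho_i)(1+\tau_i)I+\oP(1)=m(\rho_i)\,\omega_i^2g'(\rho_i)I+\oP(1).
\end{equation}

Fix a small $\eta>0$. By Theorem \ref{th:main} and the boundedness of
$\|\Sigma\|$, with probability tending to one, the eigenvalues of
$\Sigma\Sigma^*$ within $\eta$ of $\rho_i$ are exactly the $j_i$ eigenvalues
that appear in $M_i^n$. Let $\tilde v_i$ be the orthogonal projection of $v_i$
on their spectral subspace. By \eqref{eq:res},
\[
\|v_i-\tilde v_i\|\le\eta^{-1}\|(\Sigma\Sigma^*-\rho_i)v_i\|=\OP(n^{-1/2}).
\]
The projection is orthogonal and commutes with $\Sigma\Sigma^*$, so replacing
$v_i$ by $\tilde v_i$ changes the left sides of \eqref{eq:ray} and
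\eqref{eq:gram} by only $\OP(n^{-1})$. In particular, the columns of
$\tilde v_i$ form a basis of the spectral subspace. Orthonormalizing them, we
find that $M_i^n$ lists the eigenvalues of a Hermitian matrix of the form
\begin{equation}\label{eq:final}
\frac{\sqrt n}{\omega_i^2g'(\rho_i)}
\bigl(s_i\,u_i^*Z_iu_i+H_{i,n}(\rho_i)+I_{j_i}\bigr)+\oP(1).
\end{equation}

\subsection*{The Gaussian limit}

By \eqref{eq:traces}, we may replace $m_i$ by $\hat m_i$ in $Z_i$ at a cost
$\OP(n^{-1})$. The upper left block of $Z_i$ becomes
$T^{-1}\Gamma_0^*(Q_i-\hat m_i)\Gamma_0T^{-1}$. All blocks are
$\OP(n^{-1/2})$, so we may then replace $T$ by $I$, and $u_i$ by its limit, at
a cost $\oP(n^{-1/2})$.

Condition on $Y_0$, and work in an eigenbasis of $Q_i$, with eigenvalues $q_l$.
Let $\gamma_l^*$ and $\xi_l^*$ be the rows of $\sqrt N\,\Gamma_0E_i$ and
$\sqrt N\,\Gamma_1E_i'$ in this basis. They are independent standard complex
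Gaussian vectors. Since $\sum_l(q_l-\hat m_i)=0$, the matrix
$\sqrt N\,u_i^*Z_iu_i$ equals, up to $\oP(1)$,
\[
\frac1{\sqrt N}\sum_{l=1}^N\Bigl[(q_l-\hat m_i)(\gamma_l\gamma_l^*-I)
+\sqrt{\tau_i}\,q_l(\gamma_l\xi_l^*+\xi_l\gamma_l^*)
+\tau_iq_l(\xi_l\xi_l^*-I)\Bigr].
\]
The summands are independent and centered, with bounded fourth moments. For
Hermitian $M$, the trace of $M$ times the $l$th summand has variance
\[
\bigl[(q_l-\hat m_i)^2+2\tau_iq_l^2+\tau_i^2q_l^2\bigr]\tr M^2 .
\]
By \eqref{eq:traces}, the average of the bracket over $l$ tends in probability
to $m'(\rho_i)(1+\tau_i)^2-m(\rho_i)^2$. Different values of $i$ involve
disjoint columns of $\Gamma_0$ and $\Gamma_1$, so the $p$ sums are
conditionally independent. By Lyapunov's theorem and the Cram\'er--Wold device,
the matrices $\sqrt n\,s_i\,u_i^*Z_iu_i$ converge jointly in law to multiples of
independent GUE matrices. The squares of the factors are
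\[
\frac{s(\rho_i)^2}{c}\bigl(m'(\rho_i)(1+\tau_i)^2-m(\rho_i)^2\bigr)
=\frac1{\Delta_i}\Bigl(\frac{1-\Delta_i}c+\frac{2\tau_i}c+\frac{\tau_i^2}c\Bigr)
=\alpha_i^2 ,
\]
where we used $s^2m'=s'=1/\Delta_i$ at $\rho_i$, and
$m^2/(1+cmt)^2=(s-ct)^{-2}$.

Every subsequence has a further subsequence along which the bounded matrices
$\sqrt n(H_{i,n}(\rho_i)+I_{j_i})$ converge. Along it, by \eqref{eq:final} and
the continuity of ordered eigenvalues, $(M_i^n)_i$ and $(\Xi_i^n)_i$ have the
same limit in law. This proves Theorem \ref{th:clt}. \qed

\appendix

\section{Proof of Lemma \ref{lem:trace}}

\subsection{The deterministic estimates}

Let $\chi_n$ be defined as $\chi$, with $(c_n,\nu_n)$ in place of $(c,\nu)$. On
a small neighborhood of $s(\rho)$, the functions $\chi_n$ and $\chi_n'$
converge uniformly to $\chi$ and $\chi'$, and $\chi_n'\ge1/K$ for large $n$.
The function $t\mapsto\zeta t/(\zeta-ct)$ is affine in $(t-\zeta/c)^{-1}$, so
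Assumption \ref{as:rate} gives $\chi_n(s(\rho))=\rho+O(n^{-1/2})$. Hence
$\chi_n(\zeta_n)=\rho$ for some $\zeta_n=s(\rho)+O(n^{-1/2})$. Proposition
\ref{prop:SC}, applied to $(c_n,\nu_n)$, shows that $\rho\notin\supp\mu_n$ and
$m_n(\rho)=-1/\zeta_n$. Using Assumption \ref{as:rate} again,
\[
H_n(\rho)=\int\frac{\Lambda_n(dt)}{c_nt-\zeta_n}
=\int\frac{\Lambda_n(dt)}{ct-s(\rho)}+O(n^{-1/2})
=-g(\rho)\Omega+O(n^{-1/2}).
\]

\subsection{The trace}

We use the classical leave-one-out argument, as in \cite{SB,BS98}. Let $y_j$ be
the columns of $Y$, and put $W=YY^*$ and $W_j=W-y_jy_j^*$. Fix
$\bar x\in(B_\mu,\rho)$, and define
\[
f(\lambda)=\frac1{\min(\lambda,\bar x)-\rho},\qquad
\hat m=N^{-1}\tr f(W),\qquad \bar m=\E\hat m .
\]
By Theorem \ref{th:known} and concentration, $\bar m\to m(\rho)$, and the event
$\mathcal G=\{\|W\|\le\bar x\}$ fails with exponentially small probability. The
variable $\hat m$ is a $K/n$-Lipschitz function of $X$, so its variance is at
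most $K/n^2$. It remains to prove that $\bar m=m_n(\rho)+O(n^{-1})$.

Put $\beta_j=y_j^*f(W_j)y_j$ and $\bar\beta_j=c_nd_j\bar m$. Given $W_j$, the
variable $\beta_j$ has mean $c_nd_jN^{-1}\tr f(W_j)$ and variance at most
$K/n$. Since $f$ is bounded and monotone, interlacing gives
$|\tr f(W_j)-\tr f(W)|\le K$. Therefore
\[
|\E(\beta_j-\bar\beta_j)|+\E(\beta_j-\bar\beta_j)^2\le K/n .
\]
On $\mathcal G$ we have $f(W)=(W-\rho)^{-1}$ and $f(W_j)=(W_j-\rho)^{-1}$, and
the Sherman--Morrison formula gives
\[
y_j^*(W-\rho)^{-1}y_j=1-\frac1{1+\beta_j}.
\]
The left side is bounded on $\mathcal G$, hence so is $(1+\beta_j)^{-1}$. The
numbers $(1+\bar\beta_j)^{-1}$ are bounded for large $n$, because
$s(\rho)\notin\cS$. Thus, on $\mathcal G$,
\[
y_j^*(W-\rho)^{-1}y_j=\frac{\bar\beta_j}{1+\bar\beta_j}
+\frac{\beta_j-\bar\beta_j}{(1+\bar\beta_j)^2}
+O\bigl((\beta_j-\bar\beta_j)^2\bigr).
\]
The left sides add up to $N(1+\rho\hat m)$. Averaging over $j$ and taking
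expectations on $\mathcal G$, we obtain
\[
c_n(1+\rho\bar m)=\int\frac{c_n\bar mt}{1+c_n\bar mt}\,\nu_n(dt)+O(n^{-1}),
\]
that is, $\chi_n(-1/\bar m)=\rho+O(n^{-1})$. As $\chi_n'\ge1/K$ near $s(\rho)$,
it follows that $-1/\bar m=\zeta_n+O(n^{-1})$. \qed

\end{document}
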